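\documentclass[12pt,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\sn}{sn}

\begin{document}

\title[Stability of periodic waves by the maximum principle]
{A short proof of spectral stability for the periodic waves of the Ostrovsky and short pulse models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hakkaev, Stanislavova and Stefanov showed that the classical periodic waves of $(u_t+u^pu_x)_x=u$, $p=1,2$, are spectrally stable under co-periodic perturbations. We give a short, self-contained proof of this theorem. The eigenvalue problem is read as a damped Hill equation, and the maximum modulus principle keeps its Floquet multipliers off the unit circle. No elliptic functions, period functions or index counts are needed. The same argument gives spectral stability under all bounded perturbations, for waves of every amplitude.
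\end{abstract}

\maketitle

\section{Introduction}

The Ostrovsky equation, \cite{Ostrov}, adds the effect of rotation to the Korteweg--de Vries model of long waves. If its third order dispersion is dropped, what remains is
\begin{equation}\label{pde}
(u_t+u^pu_x)_x=u,
\end{equation}
with $p=1$. As in \cite{HSS}, we call \eqref{pde} the Ostrovsky (quadratic) model when $p=1$ and the short pulse (cubic) model when $p=2$. Throughout, $p\in\{1,2\}$.

Grimshaw, Helfrich and Johnson, \cite{GHJ}, expressed the periodic waves of the quadratic model in elliptic functions, by means of a change of variables which depends on the solution. Hakkaev, Stanislavova and Stefanov, \cite[Theorems 2 and 3]{HSS}, showed that in both models all such waves are spectrally stable under perturbations of the same period. They reduce the question to an eigenvalue problem
\begin{equation}\label{pencil}
\mathcal L Z=\mu Z',
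\end{equation}
with a Hill operator $\mathcal L$ (see also \cite{SS} for problems of this type). They then treat real and non-real $\mu$ separately, using the low Lam\'e eigenfunctions and a positivity theorem on subspaces of finite co-dimension. The last step is the sign of $\langle\mathcal L^{-1}\Phi',\Phi'\rangle$, where $\Phi$ is the profile. This is obtained from a Green's function, symbolic integration and a plot.

The simplest earlier proof that we know of is due to Geyer and Pelinovsky, \cite{GP}. They prove that the period is monotone in the energy and that the momentum is monotone in the speed, count the negative eigenvalues of the Hessian, and apply the Hamiltonian--Krein index theorem. Their theorem is again co-periodic, but it also covers the powers $p\geq3$, which are treated neither in \cite{HSS} nor here. For subharmonic perturbations, Johnson and Pelinovsky, \cite{JP}, proved orbital stability of the waves of small amplitude, and gave numerical evidence for the others.

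The purpose of this paper is to prove the theorem of \cite{HSS} in two elementary steps. After a rescaling, \eqref{pencil} is an oscillator with a periodic restoring force and a complex damping coefficient, proportional to $\mu$. For imaginary $\mu$, an explicit first integral shows that its Floquet multipliers have modulus one. The maximum modulus principle then puts them strictly inside the unit circle for $\Re\mu>0$. Real and non-real $\mu$ are handled together, and the two models differ only in the choice of one quadratic polynomial. Since every multiplier of modulus one is excluded, we also get spectral stability under subharmonic, and indeed all bounded, perturbations. We are not aware of an earlier proof of this for arbitrary amplitudes.

The tools are classical. The polynomials in Section \ref{sec:hill} are Hermite's products of Lam\'e solutions, \cite[\S23.7]{WW}, and the first integral is the Ermakov--Lewis invariant, \cite{Lewis}. Lemma \ref{le:hill} is a special case of Ince's theorem on the gaps of the Lam\'e operator, \cite{Ince}. Lemma \ref{le:max} compares the Lyapunov exponent of a Hill operator with that of the free operator. Such comparisons are familiar from the theory of the quasimomentum, \cite{MO,KK}, and reflect the subharmonicity of the spectral radius and of the Lyapunov exponent, \cite{Ves,CS}. Our contribution is the observation that these two facts settle the stability problem. We prove both from scratch.

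\subsection{The profile equation and the eigenvalue problem}\label{sec:red}
We recall the reduction of \cite{GHJ,HSS}, for both models at once. A \emph{classical periodic wave} of speed $c>0$ is a solution $u=\varphi(\xi)$, $\xi=x-ct$, of \eqref{pde}, where $\varphi$ is real, smooth, non-constant, $2L$ periodic and $\varphi^p<c$. Thus
\[
((c-\varphi^p)\varphi_\xi)_\xi+\varphi=0 .
\]
Define a new variable $\eta$ by $d\eta/d\xi=c/(c-\varphi^p)$, so that $(c-\varphi^p)\partial_\xi=c\,\partial_\eta$. A shift of $\xi$ by $2L$ corresponds to a shift of $\eta$ by a constant $2M$. Multiplying the last equation by $c-\varphi^p$, we see that $\Phi(\eta)=\varphi(\xi)$ is a $2M$ periodic solution of
\begin{equation}\label{profile}
c^2\Phi''+(c-\Phi^p)\Phi=0 .
\end{equation}

Conversely, every non-constant periodic solution of \eqref{profile} satisfies $\Phi^p<c$, and so comes from a classical wave. Indeed, a maximum value above $c^{1/p}$ would give $\Phi''>0$ at the maximum, and a maximum value equal to $c^{1/p}$ would make $\Phi$ constant, by uniqueness. For $p=2$, the same applies to $-\Phi$. In particular, our discussion covers the waves of \cite{HSS}, which are, for $0<\kappa<1$,
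\begin{align*}
p=1:\quad&\Phi=\tfrac c2+2c^2\alpha^2\big(3\kappa^2\sn^2(\alpha\eta,\kappa)-1-\kappa^2\big),
&&\alpha^{-2}=4c\sqrt{1-\kappa^2+\kappa^4},\\
p=2:\quad&\Phi=\sqrt2\,c\,\alpha\kappa\,\sn(\alpha\eta,\kappa),
&&\alpha^{-2}=c(1+\kappa^2).
\end{align*}
These formulas will not be used.

A perturbation $e^{\lambda t}g(\xi)$ solves the linearization of \eqref{pde} at $\varphi$ when
\begin{equation}\label{lin}
\big(\lambda g-((c-\varphi^p)g)_\xi\big)_\xi=g .
\end{equation}
Put $z=\lambda g-((c-\varphi^p)g)_\xi$. Then $z_\xi=g$, whence $z=\lambda z_\xi-((c-\varphi^p)z_\xi)_\xi$. After multiplication by $c-\varphi^p$, this becomes the following equation for $Z(\eta)=z(\xi)$:
\begin{equation}\label{evp}
\mathcal LZ:=-c^2Z''-cZ+\Phi^pZ=\mu Z',\qquad \mu=-c\lambda .
\end{equation}
If $g\not\equiv0$ and $g(\xi+2L)=\rho g(\xi)$, then $Z\not\equiv0$ and
\begin{equation}\label{bloch}
Z(\eta+2M)=\rho Z(\eta).
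\end{equation}

\subsection{The notion of stability and outline of the paper}

\begin{definition}\label{def}
The wave $\varphi$ is spectrally stable under co-periodic perturbations if, whenever $\Re\mu\neq0$, the problem \eqref{evp}, \eqref{bloch} with $\rho=1$ has only the zero solution. It is spectrally stable under bounded perturbations if the same holds for every $\rho\in\mathbf C$ with $|\rho|=1$.
\end{definition}

The first notion is that of \cite{HSS}, since an $H^2$ solution on $[-M,M]$ with periodic boundary conditions extends to a smooth periodic solution on the line. The second one is stronger, and it excludes all non-zero bounded solutions of \eqref{lin} with $\Re\lambda\neq 0$. Indeed, the bounded solutions form a finite dimensional space, on which the shift by $2L$ acts. If this space is non-trivial, it contains an eigenvector of the shift, and boundedness forces its eigenvalue $\rho$ to have modulus one.

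In Section \ref{sec:hill}, we locate the Floquet multipliers of the Hill operator at positive energies. In Section \ref{sec:max}, we show that this information controls the damped equation, for a general positive periodic coefficient. The stability theorem is stated and deduced in Section \ref{sec:main}.

\section{The periodic waves and their Hill operators}\label{sec:hill}

We first scale out the speed. Let
\[
s=\eta/\sqrt c,\qquad T=2M/\sqrt c,\qquad \Phi(\eta)=c^{1/p}\phi(s),\qquad \nu=c^{-3/2}\mu .
\]
From now on, $Z$ is regarded as a function of $s$, and primes denote derivatives in $s$. Equations \eqref{profile} and \eqref{evp} become
\begin{gather}
\phi''+w\phi=0,\qquad w:=1-\phi^p>0,\label{prof}\\
Z''+\nu Z'+wZ=0 .\label{damped}
\end{gather}
Along with \eqref{damped}, we consider Hill's equation
\begin{equation}\label{hill}
y''+(w+E)y=0 .
\end{equation}
The \emph{multipliers} of \eqref{damped} or \eqref{hill} are the two eigenvalues of the monodromy matrix, which takes the Cauchy data at $s=0$ to the Cauchy data at $s=T$. Equivalently, $\rho$ is a multiplier if the shift $s\mapsto s+T$ multiplies some non-zero solution by $\rho$.

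For each $E>0$, we need a positive $T$ periodic solution $R$ of
\begin{equation}\label{third}
\mathcal KR+4ER'=0,\qquad\text{where}\quad \mathcal KR:=R'''+4wR'+2w'R .
\end{equation}
By \eqref{prof}, we have $\phi'''=-w\phi'-w'\phi$ and $(\phi^2)'''=-8w\phi\phi'-2w'\phi^2$. Therefore
\begin{equation}\label{K}
\mathcal K1=2w',\qquad \mathcal K\phi=3w\phi'+w'\phi,\qquad \mathcal K(\phi^2)=0 .
\end{equation}

\subsection{The quadratic model}
Here $w=1-\phi$, so $\mathcal K1=-2\phi'$ and $\mathcal K\phi=(3-4\phi)\phi'$. Take
\begin{equation}\label{R1}
R=(\phi+E)^2+3E(1+E)=\phi^2+2E\phi+3E+4E^2 .
\end{equation}
Then $R>0$ and, by \eqref{K},
\[
\mathcal KR+4ER'=\big[2E(3-4\phi)-2(3E+4E^2)+8E(\phi+E)\big]\phi'=0 .
\]

\subsection{The cubic model}
Here $w=1-\phi^2$. Take
\begin{equation}\label{R2}
R=\phi^2+2E .
\end{equation}
Then $R>0$ and, by \eqref{K}, $\mathcal KR+4ER'=4E(w+\phi^2)'=0$.

\subsection{The multipliers of the Hill operator}

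\begin{lemma}\label{le:hill}
Let $w$ be as in \eqref{prof}. For every $E>0$, both multipliers of \eqref{hill} have modulus one.
\end{lemma}

\begin{proof}
Let $y\not\equiv0$ solve \eqref{hill}, with $y(s+T)=\rho y(s)$. Write $q=w+E$, take $R$ from \eqref{R1} or \eqref{R2}, and set
\[
Q=R|y'|^2-R'\,\Re(y'\bar y)+\big(\tfrac12R''+qR\big)|y|^2 .
\]
We have
\[
(|y|^2)'=2\Re(y'\bar y),\quad (\Re(y'\bar y))'=|y'|^2-q|y|^2,\quad (|y'|^2)'=-2q\,\Re(y'\bar y).
\]
It follows that $Q'=\frac12(R'''+4qR'+2q'R)|y|^2$, which vanishes by \eqref{third}. So $Q$ is constant. At a minimum point of $R$ we have $R'=0$ and $R''\geq0$, whence $Q\geq R(|y'|^2+q|y|^2)>0$ there. Since also $Q(s+T)=|\rho|^2Q(s)$, we conclude that $|\rho|=1$.
\end{proof}

\section{A sufficient condition for the stability of a damped Hill equation}\label{sec:max}

In this section, $w$ need not come from a wave.

\begin{lemma}\label{le:max}
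Let $w$ be continuous, positive and $T$ periodic. Assume that for every $E>0$, both multipliers of \eqref{hill} have modulus one. Then, for $\Re\nu>0$, both multipliers of \eqref{damped} have modulus strictly less than one.
\end{lemma}

\begin{proof}
The monodromy matrix of \eqref{damped} is an entire function of $\nu$. By Liouville's formula, its determinant is $e^{-\nu T}$. Let $r(\nu)$ be the larger of the moduli of its eigenvalues. This is a continuous function, and we have to show that $r<1$ in $\Omega=\{\Re\nu>0\}$. Observe that
\begin{equation}\label{subst}
Z=e^{-\nu s/2}y\ \text{ solves \eqref{damped}}\iff y\ \text{ solves \eqref{hill} with }E=-\nu^2/4 .
\end{equation}
We record three properties of $r$.

\smallskip
(i) \emph{$r=1$ on the imaginary axis.} For imaginary $\nu\neq0$, we have $E>0$ and $|e^{-\nu T/2}|=1$, so this follows from \eqref{subst} and the assumption. For $\nu=0$, it follows by continuity.

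\smallskip
(ii) \emph{$r(\nu)\leq\exp\big(|\nu|^{-1}\int_0^Tw\big)$ in $\Omega$.} Let $Z\not\equiv0$ solve \eqref{damped}, with $Z(s+T)=\rho Z(s)$. Put $V=Z'/\nu$ and $U=Z+V$, so that
\[
U'=-\frac w\nu(U-V),\qquad V'=-\nu V-\frac w\nu(U-V).
\]
The positive function $N=|U|^2+|V|^2$ satisfies
\[
N'\leq-2(\Re\nu)|V|^2+\frac{2w}{|\nu|}\,|U-V|\,|U+V|\leq\frac{2w}{|\nu|}\,N .
\]
Since $N(T)=|\rho|^2N(0)$, integrating $N'/N$ over $[0,T]$ gives the claim.

\smallskip
(iii) \emph{$r(\nu_0)<1$ for some $\nu_0>0$.} The lowest $T$ periodic eigenvalue $E_0$ of $-\partial_s^2-w$ is negative, as the constant test function shows. Let $\nu_0=2\sqrt{-E_0}$. By \eqref{subst}, one multiplier at $\nu_0$ is $e^{-\nu_0T/2}$. So is the other, because their product is $e^{-\nu_0T}$.

\smallskip
Suppose now that $r(\nu_1)\geq1$ for some $\nu_1\in\Omega$, and let $m=\sup_\Omega r\geq1$. The supremum is attained in $\Omega$. If $m=1$, it is attained at $\nu_1$. If $m>1$, a maximizing sequence is bounded by (ii), and it cannot accumulate on the imaginary axis by (i). Hence $S=\{\nu\in\Omega: r(\nu)=m\}$ is non-empty, and it is closed in $\Omega$.

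Let $\nu_*\in S$. The product of the multipliers at $\nu_*$ has modulus less than one, so the multiplier of modulus $m\geq 1$ is a simple eigenvalue. It therefore extends to a holomorphic eigenvalue $\rho(\nu)$ on a disc in $\Omega$ centered at $\nu_*$. On this disc $|\rho|\leq r\leq m=|\rho(\nu_*)|$. By the maximum modulus principle, $\rho$ is constant, and the disc lies in $S$. Thus $S$ is also open, and so $S=\Omega$. This contradicts (iii).
\end{proof}

\section{Spectral stability in the quadratic and cubic models}\label{sec:main}

We can now prove the main result. Its co-periodic part is \cite[Theorems 2 and 3]{HSS}.

\begin{theorem}\label{main}
Let $p\in\{1,2\}$ and $c>0$. Every classical periodic wave of \eqref{pde} with speed $c$ is spectrally stable under bounded perturbations. In particular, it is spectrally stable under co-periodic perturbations.
\end{theorem}

\begin{proof}
By Definition \ref{def} and the scaling in Section \ref{sec:hill}, we must show that \eqref{damped} has no multiplier of modulus one when $\Re\nu\neq0$. For $\Re\nu>0$, this follows from Lemma \ref{le:max}, whose assumption holds by Lemma \ref{le:hill}. The case $\Re\nu<0$ reduces to this one by reflection. Indeed, $\phi(-s)$ is again a periodic solution of \eqref{prof}, with coefficient $w(-s)$. If $Z$ solves \eqref{damped} with multiplier $\rho$, then $Z(-s)$ solves the equation with coefficients $-\nu$ and $w(-s)$, and has multiplier $1/\rho$.
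\end{proof}

\end{document}
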